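# A short proof of the hydrodynamic limit for interacting jump processes on sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Ramanan proved well-posedness, local weak convergence and a hydrodynamic limit for possibly non-Markovian jump processes on finitely dissociable random graphs. We give a short proof of all three results under their hypotheses. A single induction over the points of the driving Poisson processes gives existence, uniqueness and continuity in the graph. The hydrodynamic limit follows by applying this continuity to graphs with two roots.

## 1. Introduction

**Previous results.** Harris [H] constructed particle systems on lattices by a percolation argument on short time intervals. Penrose [P] treated general state spaces on graphs of bounded degree. Hydrodynamic limits on locally convergent sparse graphs were proved for diffusions in [ORS, LRW], and for discrete-time chains in [LRW].

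The corresponding theorem for jump processes is due to Ganguly and Ramanan [GR]. It allows unbounded degrees, random environments, dependence on the past, and rates that grow arbitrarily fast with the degree. Guha Mazumder [GM] later proved existence and finite-volume convergence for Markov systems under different hypotheses. To my knowledge, the original proof is the only previous proof of the theorem of [GR].

**What is new.** We give a simpler proof of Theorems 4.3, 4.7, 4.10 and 4.11 and Corollary 4.12 of [GR]. No hypothesis is added, and no result of [GR] is used.

| Step | In [GR] | Here |
|---|---|---|
| Well-posedness | Finite systems, spatial localization, a backward exploration, a Yamada–Watanabe theorem (§5, Appendices C.2 and D) | Induction over Poisson points (§3) |
| Local convergence | Consistent localization, truncated systems, measurable selection of representatives and isomorphisms (§6, Appendix B) | The same induction, on deterministic graphs (§4) |
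| Correlation decay and hydrodynamic limit | A further coupling that splices two families of noises (§7) | The previous step with two roots (§5) |

**Credit for ideas.** The use of short time intervals is from [H], and our chains are essentially the causal chains of [GR]. Deciding the fate of a Poisson point from its ancestors is the method of [FFG]; see [FGS] for its use in stability questions. Continuous mapping arguments for dynamics on local limits appear, for example, in [DFS]. The second-moment criterion with two random vertices is standard [S, Proposition 2.2], [LRW, Lemma 2.8], as is the fact that two such vertices are far apart [vdH, Chapter 2].

## 2. The theorem

### Graphs

A *graph* $G$ is countable, simple and locally finite, with vertex set $V$. It carries two kinds of marks:

- an *environment*, consisting of edge and vertex marks in two fixed Polish spaces;
- an *initial state* $\xi_v\in\mathcal X\subseteq\mathbb Z$ at each vertex.

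We write $\bar v$ for the set consisting of $v$ and its neighbours.

Let $\mathcal G_k$ be the set of isomorphism classes of graphs with $k$ ordered roots, not necessarily distinct, in which every component contains a root. Let $B_m(g)$ be the subgraph of $g$ induced by the vertices within distance $m$ of a root. Define $d(g,g')$ as the infimum of those $\varepsilon\in(0,1)$ for which some root-preserving graph isomorphism $B_{1/\varepsilon}(g)\to B_{1/\varepsilon}(g')$ changes each mark by at most $\varepsilon$, with $\inf\emptyset=1$. This makes $\mathcal G_k$ a separable metric space, and $\mathcal G_1$ is the usual Polish space of local convergence [AL].

If $G$ is unrooted, $(G,v)$ and $(G,v,w)$ denote $G$ with these roots and with its rootless components removed. For finite $G$, put
$$U(G)=\frac1{|V|}\sum_{v\in V}\delta_{(G,v)} .$$
Finite random graphs $G_n$ *converge locally in probability* to a random element $G$ of $\mathcal G_1$ if $\int f\,dU(G_n)\to \mathbb E f(G)$ in probability for every bounded Borel $f$ that is a.s. continuous at $G$.

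**Labels.** A graph with $V\subseteq\mathbb N$ is coded by its roots and its array of marks, with an isolated symbol for absent vertices and edges. Arrays carry the product topology. The isomorphism class is a Borel function of the array, since the definition of $d$ involves only countably many finite maps.

Conversely, number the vertices of $g\in\mathcal G_k$ in order of distance from the roots, breaking ties uniformly at random. Let $\Lambda_g$ be the law of the resulting array. If $d(g,g')<1/m$, the numberings of $g$ and $g'$ can be coupled to correspond on $B_m$, which contains every vertex numbered at most $m$. Hence $g\mapsto\Lambda_g$ is weakly continuous, and so is a probability kernel. This has two consequences.

- By sampling from $\Lambda_G$, we may assume that a random graph $G$ has $V\subseteq\mathbb N$.
- A bounded, isomorphism-invariant Borel function $h$ of the array is Borel on $\mathcal G_k$, because $h(g)=\int h\,d\Lambda_g$.

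### Dynamics

Let $D$ be the Skorokhod space of càdlàg paths $[0,\infty)\to\mathcal X$. Let $\varsigma$ be a finite measure on a set $\mathcal J\subseteq\mathbb Z$ of jump sizes. For $x\in D^V$, the rate of a jump of size $j$ at vertex $v$ and time $t$ is $r^G_v(t,j,x)\ge0$. Jumps out of $\mathcal X$ are understood to have rate zero. Throughout we make the Standing Assumption and Assumption 1 of [GR]:

- **Locality.** The rate is a Borel function of $t$, $j$, the paths $(x_w)_{w\in\bar v}$ and the environment on the subgraph induced by $\bar v$. This function is determined by that subgraph, rooted at $v$, and is invariant under isomorphisms.
- **Predictability.** The rate depends on $x$ only through its restriction to $[0,t)$.
- **Boundedness.** $r^G_v(t,j,x)\le C_{|\bar v|,t}$, where $C_{k,t}<\infty$ is nondecreasing in $k$ and $t$.

Let $N=(N_v)$ be independent Poisson processes on $(0,\infty)^2\times\mathcal J$ with intensity $dt\,du\,\varsigma(dj)$, independent of $G$. The particle system solves
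$$X_v(t)=\xi_v+\int_{(0,t]\times(0,\infty)\times\mathcal J} j\,\mathbf 1\{u\le r_v^G(s,j,X)\}\,N_v(ds,du,dj),\qquad v\in V,\ t\ge 0. \tag{1}$$
A solution is *strong* if it is adapted to the augmented filtration generated by $G$ and $N$.

A deterministic graph is **finitely dissociable** if for each $T$ there is $\Delta>0$ such that, almost surely, the vertices $v$ with
$$N_v\big((0,\Delta]\times(0,C_{|\bar v|,T}]\times\mathcal J\big)>0 \tag{2}$$
induce a subgraph whose components are all finite. Finite graphs have this property. So does a disjoint union of two finitely dissociable graphs, by taking the smaller $\Delta$.

Write $X^G$ for the solution given by part (a) below, and $\widehat G=(G,X^G)$ for the graph marked also with its trajectories. The notation and topologies above apply equally to such graphs. The last hypothesis is Assumption 2 of [GR].

> **(C)** Almost surely, for all $v$ and $j$ and Lebesgue-almost every $t$, the rate $r^G_v(t,j,X^G)$, viewed as a function of the environment with the paths $X^G$ held fixed, is continuous at the environment of $G$.

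**Theorem** (Ganguly–Ramanan)**.** *Let $G$ be an a.s. finitely dissociable random graph.*

**(a)** *Equation (1) has a strong solution $X^G$. Solutions are pathwise unique and unique in law.*

**(b)** *Suppose that $G$ satisfies (C), that the $G_n$ are a.s. finitely dissociable, and that $G_n\Rightarrow G$ in $\mathcal G_k$. Then $\widehat G_n\Rightarrow\widehat G$.*

**(c)** *Suppose that $G$ has one root $o$ and satisfies (C). Let $G_n$ be finite random graphs that converge locally in probability to $G$, with $|V_n|\to\infty$ in probability. Then $\widehat G_n$ converges locally in probability to $\widehat G$. In particular,*
$$\frac1{|V_n|}\sum_{v\in V_n}\delta_{X_v^{G_n}}\to \operatorname{Law}(X^G_o),\qquad \frac1{|V_n|}\sum_{v\in V_n}\delta_{B_1(\widehat G_n,v)}\to \operatorname{Law}\big(B_1(\widehat G)\big) \tag{3}$$
*weakly, in probability. Moreover, if $o_n,o_n'$ are independent uniform vertices of $G_n$, then for all bounded continuous $f_1,f_2$,*
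$$\operatorname{Cov}\big(f_1(\widehat G_n,o_n),\,f_2(\widehat G_n,o_n')\big)\to0. \tag{4}$$

In [GR], part (b) is stated for $k=1$.

### Standard facts used

- **(F1)** If $A$ is a predictable random subset of $(0,\infty)^2\times\mathcal J$, then $\mathbb E N_v(A)=\mathbb E\int_A dt\,du\,\varsigma(dj)$ [JS, §II.1].
- **(F2)** If $Y_n\Rightarrow Y$ in a metric space, and $h$ is Borel and a.s. continuous at $Y$, then $h(Y_n)\Rightarrow h(Y)$ [B, Theorem 2.7].
- **(F3)** In a separable metric space, if $Y_n\Rightarrow Y$ and $d(Y_n,Y_n')\to0$ in probability, then $Y_n'\Rightarrow Y$ [B, Theorem 3.1].
- **(F4)** On a product of two Polish spaces, weak convergence can be tested on products $f_1(y)f_2(y')$ of bounded continuous functions [EK, Proposition 3.4.6].

## 3. Induction over Poisson points

A *proposal* is a tuple $p=(v,t,u,j)$ such that $(t,u,j)$ is a point of $N_v$ and $u\le C_{|\bar v|,t}$. Only proposals contribute to (1). After discarding a null set, each vertex has finitely many proposals in each bounded time interval.

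The *parents* of $p$ are the proposals at vertices of $\bar v$ at times strictly before $t$. There are finitely many. A *chain* is a sequence of proposals in which each term is followed by one of its parents.

**Lemma 1.** *On a finitely dissociable graph there is almost surely no infinite chain.*

*Proof.* For each integer $T\geq1$, choose $\Delta=\Delta_T$ as in (2). The noise is invariant in law under time shifts. So, almost surely, for all $T$ and all integers $i\ge0$, the components are still finite when $(0,\Delta]$ is replaced in (2) by $(i\Delta,(i+1)\Delta]$.

Suppose that an infinite chain starts before time $T$. Its times decrease, so they eventually lie in one interval $(i\Delta,(i+1)\Delta]$. Its consecutive vertices are equal or adjacent, so from then on they lie in one of the finite components belonging to that interval. But a finite set of vertices has only finitely many proposals before time $T$, a contradiction. ∎

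The absence of infinite chains gives the following principle.

> **Induction principle.** If a property holds for a proposal whenever it holds for all its parents, then it holds for every proposal.

Indeed, any counterexample has a parent that is a counterexample, and repeating this produces an infinite chain.

### Proof of (a)

Fix a realization of $(G,N)$ with no infinite chain. For a proposal $p=(v,t,u,j)$, let
$$a_p(x)=\mathbf 1\{u\le r^G_v(t,j,x)\}$$
record whether $p$ is accepted given the paths $x$. Equation (1) reads $X=\Phi X$, where
$$(\Phi x)_v(t)=\xi_v+\sum_{p=(v,s,u,j):\ s\le t} j\,a_p(x).$$
So that $\Phi$ can be iterated, extend the rates to $\mathbb Z$-valued paths by composing the paths with a retraction $\mathbb Z\to\mathcal X$. This does not change the solutions, since a solution cannot make a first jump out of $\mathcal X$.

For every proposal $p=(v,t,u,j)$,
$$a_q(x)=a_q(y)\text{ for all parents }q\text{ of }p\quad\Longrightarrow\quad a_p(\Phi x)=a_p(\Phi y). \tag{5}$$
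Indeed, the hypothesis gives $\Phi x=\Phi y$ on $\bar v\times[0,t)$, and $a_p$ depends only on this part of the paths.

*Uniqueness.* If $x=\Phi x$ and $y=\Phi y$, then (5) and induction give $a_p(x)=a_p(y)$ for all $p$. Hence $x=y$.

*Existence.* Put $X^0\equiv\xi$ and $X^{\ell+1}=\Phi X^\ell$. Consider the property "$a_p(X^\ell)$ is eventually constant in $\ell$". By (5) it passes from the finitely many parents of $p$ to $p$, so it holds for all $p$. Thus, on each bounded time interval, $X^\ell_v$ eventually equals a limit path $X_v$. Then $a_p(X)=\lim_\ell a_p(X^\ell)$ for every $p$, so $X=\Phi X$.

*Measurability.* Now let $(G,N)$ be random. The iterates $X^\ell$ are Borel functions of $(G,N)$, are adapted, and commute with relabelling. Define $X^G$ as their limit when it exists and is $\mathcal X$-valued, and as $X^0$ otherwise.

The absence of infinite chains is a measurable event: by König's lemma, it says that the chains starting from each proposal have bounded length. By Lemma 1 and Fubini's theorem, it has probability one. So $X^G$ is a strong solution, and every solution on any probability space equals this same Borel function of $(G,N)$ almost surely. This gives both kinds of uniqueness. ∎

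## 4. Continuity in the graph

**Lemma 2.** *Let $g_n\to g$ in $\mathcal G_k$ be deterministic finitely dissociable graphs, and let $g$ satisfy (C). Then the noises can be coupled so that $\widehat g_n\to\widehat g$ almost surely.*

*Proof.* Relabel the $g_n$ so that the isomorphisms witnessing $d(g_n,g)\to0$ are identity maps. Then, for each vertex $v$ of $g$ and all large $n$, the graphs $g_n$ and $g$ have the same ball of radius 2 around $v$, with the same initial states. The environment on this ball converges to that of $g$.

Attach an independent Poisson process to each label, and use it in every graph containing that label. Write $X=X^g$ and $Y^n=X^{g_n}$. For large $n$, the proposals at the vertices of $\bar v$ are the same in $g_n$ and $g$. Write $a^n_p$ and $a_p$ for the acceptance functions in the two graphs.

*Step 1: almost surely, every proposal $p$ of $g$ satisfies*
$$a^n_p(X)=a_p(X)\quad\text{for all large }n. \tag{6}$$
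The left side makes sense for large $n$ because it involves only the paths on $\bar v$, where $v$ is the vertex of $p$.

Fix $v$, and let $A$ be the set of $(t,u,j)$ such that
$$\mathbf 1\{u\le r_v^{g_n}(t,j,X)\}\ne\mathbf 1\{u\le r^g_v(t,j,X)\}\quad\text{for infinitely many }n.$$
By (C), almost surely $r^{g_n}_v(t,j,X)\to r^g_v(t,j,X)$ for all $j$ and almost every $t$. For such $(t,j)$, the point $(t,u,j)$ can lie in $A$ only if $u=r^g_v(t,j,X)$. So $A$ almost surely has measure zero.

The set $A$ is also predictable. To see this, let $X^{t-}(s)$ equal $X(s)$ for $s<t$ and $X(t-)$ for $s\ge t$. The rates at time $t$ are Borel functions of $(t,j,X^{t-})$, and each coordinate $t\mapsto X^{t-}_w(s)$ is adapted and left-continuous. By (F1), $N_v(A)=0$ almost surely, which proves (6).

*Step 2: almost surely, every proposal $p$ of $g$ satisfies*
$$a^n_p(Y^n)=a_p(X)\quad\text{for all large }n. \tag{7}$$
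We use the induction principle in $g$. Suppose that (7) holds for the finitely many parents of $p=(v,t,u,j)$. Then $Y^n=X$ on $\bar v\times[0,t)$ for large $n$, so $a^n_p(Y^n)=a^n_p(X)$. By (6), this equals $a_p(X)$ for large $n$.

By (7), for each $v$ and $T$ we have $Y^n_v=X_v$ on $[0,T]$ for all large $n$. Hence $\widehat g_n\to\widehat g$. ∎

### Proof of (b)

Let $f$ be bounded and continuous. For deterministic $g$, put $F(g)=\mathbb E f(\widehat g)$. This is an invariant Borel function of the labelled graph, so it is Borel on $\mathcal G_k$.

Let $S\subseteq\mathcal G_k$ be the subspace of finitely dissociable graphs. All our random graphs lie in $S$ almost surely, so $G_n\Rightarrow G$ in $S$. By Lemma 2 and bounded convergence, $F|_S$ is continuous at every $g\in S$ that satisfies (C). By Fubini's theorem, almost every realization of $G$ is such a $g$. Since $F$ is bounded, (F2) gives
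$$\mathbb E f(\widehat G_n)=\mathbb E F(G_n)\to\mathbb E F(G)=\mathbb E f(\widehat G).\qquad∎$$

## 5. Two roots: proof of (c)

Given $G_n$, choose $o_n,o_n'$ uniformly, independently of each other and of the noise. Let $G'$ be an independent copy of $G$. For bounded continuous $f_1,f_2$,
$$\mathbb E\big[f_1(G_n,o_n)f_2(G_n,o_n')\big]=\mathbb E\Big[\int f_1\,dU(G_n)\int f_2\,dU(G_n)\Big]\to\mathbb E f_1(G)\,\mathbb E f_2(G').$$
Disjoint union is a continuous map $\mathcal G_1\times\mathcal G_1\to\mathcal G_2$. So (F4) and (F2) give
$$(G_n,o_n)\sqcup(G_n,o_n')\Rightarrow G\sqcup G'. \tag{8}$$

For each $m$,
$$\mathbb P\big(\operatorname{dist}(o_n,o_n')\le m\big)=\mathbb E\,\frac{|B_m(G_n,o_n)|}{|V_n|}\to0,$$
because the ratio is at most 1, its numerator is tight, and its denominator tends to infinity in probability.

When $\operatorname{dist}(o_n,o_n')>2m+1$, the balls of radius $m$ around the two roots are disjoint and no edge joins them. In that case $(G_n,o_n,o'_n)$ is within distance $1/m$ of the left side of (8). By (F3),
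$$(G_n,o_n,o_n')\Rightarrow G\sqcup G'\quad\text{in }\mathcal G_2 .$$

The graph $G\sqcup G'$ is a.s. finitely dissociable. Equation (1) decouples over components, so its solution consists of independent solutions on $G$ and $G'$, and it satisfies (C). Apply (b) with $k=2$. Then apply the continuous map that sends a doubly rooted graph to the pair of its rooted components. We obtain
$$\big((\widehat G_n,o_n),(\widehat G_n,o_n')\big)\Rightarrow(\widehat G,\widehat G'), \tag{9}$$
where $\widehat G$ and $\widehat G'$ are independent and identically distributed. This proves (4).

Now let $f$ be bounded, Borel and a.s. continuous at $\widehat G$. Subtract a constant so that $\mathbb E f(\widehat G)=0$. By (9) and (F2),
$$\mathbb E\Big[\Big(\int f\,dU(\widehat G_n)\Big)^2\Big]=\mathbb E\big[f(\widehat G_n,o_n)f(\widehat G_n,o_n')\big]\to\big(\mathbb E f(\widehat G)\big)^2=0 .$$
So $\widehat G_n$ converges locally in probability to $\widehat G$.

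A basic weak neighbourhood of a probability measure involves only finitely many test functions. Hence $U(\widehat G_n)\to\operatorname{Law}(\widehat G)$ weakly, in probability. The trajectory at the root and the ball $B_1$ are continuous functions of a rooted marked graph, and (3) follows. ∎

## 6. Two complements

**A weaker hypothesis.** Finite dissociability entered only through Lemma 1. The conclusion of that lemma holds on finite graphs and is preserved by disjoint unions. So the whole theorem remains true with "finitely dissociable" replaced by "almost surely has no infinite chain". For well-posedness, this was observed in [GR, Remark A.4].

**The examples of [GR].** Their finite dissociability follows by counting paths. Fix $T$, and call $v$ *active* if (2) holds. Given the graph, vertices are active independently, with probabilities $q_{|\bar v|}$, where
$$q_k=1-\exp\big(-\Delta\,\varsigma(\mathcal J)\,C_{k,T}\big).$$

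If all degrees are at most $b$, the expected number of active self-avoiding paths of length $n$ from a given vertex is at most $(b\,q_{b+1})^n$. For small $\Delta$ this tends to zero, so all active components are finite.

Next consider a random tree whose non-root vertices have i.i.d. offspring numbers distributed as $Z$, with $\mathbb EZ<\infty$. This covers Galton–Watson trees with finite mean, and unimodular Galton–Watson trees whose degree law has a finite second moment. From a given non-root vertex $v_0$, the expected number of descending paths $v_0,\dots,v_n$ with $v_0,\dots,v_{n-1}$ active is $(\mathbb E[Zq_{Z+2}])^n$. By dominated convergence, $\mathbb E[Zq_{Z+2}]<1$ for small $\Delta$. Then there is almost surely no infinite descending active path, and hence no infinite active component.

## References

[AL] D. Aldous and R. Lyons, Processes on unimodular random networks, *Electron. J. Probab.* 12 (2007).

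[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[DFS] J.-J. Duchamps, F. Foutel-Rodier and E. Schertzer, General epidemiological models: law of large numbers and contact tracing, arXiv:2106.13135.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FFG] R. Fernández, P. A. Ferrari and N. L. Garcia, Loss network representation of Peierls contours, *Ann. Probab.* 29 (2001).

[FGS] R. Fernández, P. Groisman and S. Saglietti, Stability of gas measures under perturbations and discretizations, arXiv:1508.04183.

[GM] K. Guha Mazumder, Existence and convergence of interacting particle systems on graphs, arXiv:2408.07976.

[GR] A. Ganguly and K. Ramanan, Hydrodynamic limits of non-Markovian interacting particle systems on sparse graphs, arXiv:2205.01587.

[H] T. E. Harris, Nearest-neighbor Markov interaction processes on multidimensional lattices, *Adv. Math.* 9 (1972).

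[vdH] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2, Cambridge University Press, 2024.

[JS] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.

[LRW] D. Lacker, K. Ramanan and R. Wu, Local weak convergence for sparse networks of interacting processes, *Ann. Appl. Probab.* 33 (2023), 843–888.

[ORS] R. I. Oliveira, G. H. Reis and L. M. Stolerman, Interacting diffusions on sparse graphs: hydrodynamics from local weak limits, *Electron. J. Probab.* 25 (2020).

[P] M. D. Penrose, Existence and spatial limit theorems for lattice and continuum particle systems, *Probab. Surv.* 5 (2008).

[S] A.-S. Sznitman, Topics in propagation of chaos, in *École d'Été de Probabilités de Saint-Flour XIX*, Lecture Notes in Math. 1464, Springer, 1991.
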